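\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\sabs}{\sigma_{\rm abs}}
\newcommand{\bc}{\beta_{\rm crit}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The onset of absolute instability in a Keller-Segel model]{A short proof of the onset of absolute instability for travelling waves in a Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, van Heijster and Marangell determined the chemotactic parameter at which the travelling waves of a Keller-Segel model with logarithmic chemosensitivity become absolutely unstable. We give a short proof of their theorem. Measuring perturbations relative to the wave yields one dispersion relation for all consumption rates and diffusivities. Below the threshold an exponential weight stabilises this relation, and Rolle's theorem shows that such a weight can only be lost at a purely imaginary branch point. Above the threshold we follow one branch point from the limit of infinitely strong chemotaxis. The proof uses no numerically computed spectra and is uniform in the chemotactic parameter.
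\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Keller-Segel model}
In nondimensional form, the Keller-Segel model with logarithmic chemosensitivity reads
\begin{equation}\label{EQ:KS}
u_t=\e u_{xx}-wu^m,\qquad w_t=w_{xx}-\beta\Big(\frac{wu_x}{u}\Big)_x .
\end{equation}
Here $w$ is the density of a bacterial population and $u$ is the concentration of a chemical which the bacteria follow and consume. The chemotactic parameter is $\beta>0$, and $\e\ge0$ is the ratio of the diffusivities. Consumption is constant for $m=0$, sublinear for $0<m<1$ and linear for $m=1$. The model goes back to \cite{KS}, and it has travelling wave solutions when $\beta+m>1$ \cite{NI,W}.

These waves have essential spectrum in the right half plane \cite{NI,W}. Davis, van Heijster and Marangell \cite{DHM} studied the absolute spectrum, which limits how far exponential weights can move the essential spectrum. Their main result \cite[Theorem 2.6]{DHM} states that, for $m<1$ and small $\e$, the absolute spectrum enters the right half plane at $\beta\approx1.6195(1-m)$, away from the real axis. Their later work on the point spectrum \cite{DHM2} builds on this theorem, and we know of no other proof of it.

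The argument of \cite{DHM} treats the cases $m=\e=0$, then $m>0=\e$, then $\e>0$, and computes a new asymptotic matrix for each. It finds the threshold by asking when a discriminant has a purely imaginary zero. That the resulting branch points are the rightmost points of the absolute spectrum is inferred from computed spectra. This property needs proof, since it fails for other systems \cite{FHSS,SS}. For $\e>0$ a further asymptotic analysis at large values of the spectral parameter is required, and its details are omitted there.

In this manuscript we prove the theorem without tracing the absolute spectrum. Dividing the perturbations by the wave gives a single dispersion relation in product form. Stability under a given weight then amounts to the positivity of one real polynomial, whose third derivative is positive. Such a polynomial has at most one multiple zero, and this forces the last stabilising weight to disappear at a branch point. The same polynomial controls all large wave numbers, so the singular limit $\e\to0$ needs no separate asymptotics.

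Several ingredients come from earlier work. The discriminant that identifies the threshold, and the scalings that remove $m$ and the wave speed from it, are due to \cite{DHM}; we rederive them in a form that can be checked by hand. The link between optimal weights and double roots underlies the ideal weight of \cite{DHM} and is classical, see \cite{B,HS,RSS}. Our polynomial is the Routh-Hurwitz determinant of a complex quadratic \cite{F}, and a related polynomial is discussed in \cite[\S3]{DHM}. Dividing by the wave is a linear counterpart of the Hopf-Cole transformation used for $m=1$ in \cite{LLW}. No result of \cite{DHM} is assumed.

In \S\ref{S:SETUP} we set up the spectral problem and state the theorem. In \S\ref{S:SPATIAL} we derive the dispersion relation and settle the case $m=1$. The weights are studied in \S\ref{S:WEIGHTS} and the branch points in \S\ref{S:BRANCH}, where the proof is completed. We end with a brief outlook.

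\section{Set-up, definitions, and main results}\label{S:SETUP}

\subsection{Travelling wave solutions}
Let $c>0$, $0\le m\le1$ and $\beta+m>1$. The travelling waves are positive functions of $z=x-ct$ with
\begin{equation}\label{EQ:TW}
\e u''+cu'=wu^m,\qquad w'=(\beta u'/u-c)w .
\end{equation}
Put $\phi:=u'/u$ and $g:=wu^{m-1}$. We use only the following known limits \cite{NI,W}: as $z\to\infty$, $(u,\phi,w)\to(u_r,0,0)$ with $u_r>0$, and as $z\to-\infty$,
\[
\phi\to a:=\frac{c}{\beta+m-1},\qquad g\to g_-:=a(c+\e a).
\]
By \eqref{EQ:TW}, $\e(\phi'+\phi^2)+c\phi=g$ and $g'=((\beta+m-1)\phi-c)g$. Hence all derivatives of $\phi$ and $g$ tend to zero at both ends.

\subsection{The spectral problem}
Linearising \eqref{EQ:KS} about the wave in the moving frame gives the eigenvalue problem $\lambda(p,q)=\mL(p,q)$, that is,
\begin{equation}\label{EQ:EV}
\begin{aligned}
\lambda p&=\e p''+cp'-mgp-u^mq,\\
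\lambda q&=\big(q'+cq-\beta\phi q-\beta w\,(p/u)'\big)'.
\end{aligned}
\end{equation}
Eliminating $q$ leaves a scalar equation for $p$, of order four if $\e>0$ and three if $\e=0$. We check in \S\ref{SS:CHAR} that this equation, made monic, has limits as $z\to\pm\infty$. Let $\chi_\pm(\lambda,\mu)$ be their characteristic polynomials, up to constant factors. The roots $\mu_j^\pm(\lambda)$ are the \emph{spatial eigenvalues}, counted with multiplicity and ordered so that $\Re\mu_1^\pm\ge\Re\mu_2^\pm\ge\cdots$. We also check that, at each end, exactly two of them have positive real part when $\Re\lambda\gg1$. The definition of \cite{SS}, which is the one used in \cite{DHM}, therefore takes the following form.

\begin{definition}
The \emph{absolute spectrum} of $\mL$ is $\sabs:=\sabs^+\cup\sabs^-$, where
\[
\sabs^\pm:=\{\lambda\in\mathbb C:\ \Re\mu_2^\pm(\lambda)=\Re\mu_3^\pm(\lambda)\}.
\]
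A point of $\sabs^\pm$ at which $\mu_2^\pm=\mu_3^\pm$ is called a \emph{branch point}.
\end{definition}

An exponential weight corresponds to a vertical line in the $\mu$-plane. If no spatial eigenvalue meets that line while $\lambda$ ranges over a connected set, then the number of spatial eigenvalues to its right is constant. If this number is two, the set contains no absolute spectrum from the end in question. We call this the \emph{separation principle}.

\subsection{Main results}
Let
\begin{align*}
f(\beta):={}&310\beta^{10}-3234\beta^9+17112\beta^8-49101\beta^7+76180\beta^6-58398\beta^5\\
&+10056\beta^4+15040\beta^3-9680\beta^2+1716\beta-4 .
\end{align*}
The following is \cite[Theorem 2.6]{DHM}, with the crossing and the dependence of $\e_0$ on $m$ made explicit.

\begin{thm}\label{TH:MAIN}
The polynomial $f$ has exactly one root $\bc$ in $(1,\infty)$. There is a constant $\eta_0>0$ such that, for $c>0$, $0\le m<1$ and $0\le\e<\e_0:=(1-m)\eta_0$, there is a threshold
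\[
\bc^m(\e)=(1-m)\bc+\mathcal O(\e)
\]
with the following properties.
\begin{enumerate}
\item[(i)] If $1-m<\beta<\bc^m(\e)$, then $\sabs$ lies in the open left half plane.
\item[(ii)] If $\beta=\bc^m(\e)$, then $\sabs$ meets the closed right half plane in exactly two points, which are nonzero, purely imaginary and conjugate. They are branch points, and they cross the imaginary axis from left to right with nonzero speed as $\beta$ increases.
\item[(iii)] If $\beta>\bc^m(\e)$, then $\sabs$ meets the open right half plane, so the wave is absolutely unstable.
\end{enumerate}
If $m=1$, then $0\in\sabs$ for all $c>0$, $\beta>0$ and $\e\ge0$.
\end{thm}

\section{The spatial eigenvalues}\label{S:SPATIAL}

\subsection{Set-up}\label{SS:CHAR}
As $z\to\infty$ the system \eqref{EQ:EV} becomes triangular, and
\[
\chi_+=(\lambda-\e\mu^2-c\mu)(\lambda-\mu^2-c\mu).
\]
For $\Re\lambda>0$ each factor has exactly one root with positive real part. Let $\e\le1$. For real $\lambda>0$ the other roots are less than $-c$, and on the line $\Re\mu=-c/2$ both $\e\mu^2+c\mu$ and $\mu^2+c\mu$ have real part at most $-c^2/4$. The separation principle gives
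\begin{equation}\label{EQ:PLUS}
\sabs^+\subset\{\Re\lambda\le-c^2/4\}.
\end{equation}

For $z\to-\infty$ we write $p=uP$ and $q=wQ$. By \eqref{EQ:TW}, the system \eqref{EQ:EV} becomes
\begin{align*}
\lambda P&=\e P''+(c+2\e\phi)P'+(1-m)gP-gQ,\\
\lambda Q&=(Q-\beta P)''+(\beta\phi-c)(Q-\beta P)'.
\end{align*}
All coefficients converge, together with their derivatives, and $g_-\ne0$. So $Q$ can be eliminated, and the limiting characteristic polynomial is the determinant of the limiting symbol. Returning from $P$ to $p$ shifts the exponents by $a$. With $\xi:=\mu-a$ and $b:=\beta a-c=(1-m)a$, we obtain
\begin{equation}\label{EQ:CHI}
\chi_-=(\lambda-A_0)(\lambda-S_0)-\beta g_-S_0,
\end{equation}
where
\begin{align*}
A_0&:=\e\xi^2+(c+2\e a)\xi+(1-m)g_-=\e\mu^2+c\mu-mg_-,\\
S_0&:=\xi(\xi+b)=(\mu-a)(\mu-ma).
\end{align*}
For imaginary $\mu$ and $\Re\lambda>\max(2a^2,\beta g_-)$ we have $|\lambda-A_0|>\beta g_-$ and $|\lambda-S_0|\ge a^2+|\mu|^2\ge|S_0|$. By Rouch\'e's theorem, $\chi_-$ then has as many roots with positive real part as $(\lambda-A_0)(\lambda-S_0)$, namely two.

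\subsection{Proof of Theorem \ref{TH:MAIN} for linear consumption}
If $m=1$, then $b=0$ and
\[
\chi_-(0,\mu)=\xi^2\big(\e\xi^2+(c+2\e a)\xi-\beta g_-\big).
\]
The last factor has one positive root and, if $\e>0$, one negative root. Hence $\mu_2^-(0)=\mu_3^-(0)=a$ and $0\in\sabs$. \qed

\subsection{Constant and sublinear consumption}
From now on $m<1$. Set
\[
k:=\frac{\beta}{1-m}-1>0,\qquad \eta:=\frac{\e}{1-m},\qquad \kappa:=k+\eta,
\]
and substitute $\lambda=b^2\Lambda$ and $\mu=ma+by$, where $b=c/k$. This preserves the order of the spatial eigenvalues and turns $b^{-4}\chi_-$ into
\begin{equation}\label{EQ:F}
F(\Lambda,y):=(\Lambda-A)(\Lambda-S)-GS,
\end{equation}
where
\[
A:=\kappa y+\eta(y-1)+\e(y-1)^2,\qquad S:=y(y-1),\qquad G:=(k+1)\kappa .
\]
We regard $\sabs^-$ as a subset of the $\Lambda$-plane. All statements for small $\eta$ are uniform in $0\le\e\le\eta$.

We call a zero $(\Lambda,y)$ of $F$ a \emph{mode}. It is \emph{stable}, \emph{neutral} or \emph{unstable} according as $\Re\Lambda$ is negative, zero or positive. A number $\theta\in[0,1]$ is a \emph{stable weight} if all modes on the line $\Re y=\theta$ are stable. Since $(0,0)$ and $(0,1)$ are modes, stable weights lie in $(0,1)$.

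\begin{lem}\label{L:LINE}
Let $0<\theta<1$, and suppose that the line $\Re y=\theta$ carries no unstable mode and only finitely many neutral modes. Then these have $\Lambda\neq0$, and their values of $\Lambda$ are the only possible points of $\sabs^-$ with $\Re\Lambda\ge0$. In particular, if a stable weight exists, then $\sabs^-$ lies in the open left half plane.
\end{lem}

\begin{proof}
We have $F(0,y)=S(A-G)$, and $A-G$ is negative at $y=0$ and $y=1$. So the roots of $F(0,\cdot)$ are $0$, $1$, a number greater than $1$ and, if $\e>0$, a negative number. None is on the line and exactly two are to its right. Apply the separation principle to the closed right half plane with the neutral values removed.
\end{proof}

\section{The weighted dispersion relations}\label{S:WEIGHTS}

\subsection{Set-up}
Let $y=\theta+i\tau$ with $0\le\theta\le1$, and put $r:=\tau^2$. Then $A=-\alpha+i\tau A'$ and $S=-s+i\tau S'$, where
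\[
\alpha:=\e r-A(\theta)\ge-\kappa\theta,\qquad s:=r+\theta(1-\theta),\qquad A':=A'(\theta),\qquad S':=2\theta-1 .
\]
Thus $F=\Lambda^2+B_1\Lambda+B_0$ with
\[
B_1=\alpha+s-i\tau(A'+S'),\qquad B_0=(s-i\tau S')(\alpha+G-i\tau A').
\]
The roots $\Lambda_1,\Lambda_2$ of any such quadratic satisfy
\[
H:=\Re\Lambda_1\,\Re\Lambda_2\,|\Lambda_1+\overline{\Lambda_2}|^2
=(\Re B_1)^2\Re B_0+\Re B_1\Im B_1\Im B_0-(\Im B_0)^2 .
\]
With $d:=A'-S'$ this gives
\begin{equation}\label{EQ:H}
H(r)=(\alpha+s)^2\,s\,(\alpha+G)+r\,(\alpha d-S'G)(sd+S'G).
\end{equation}
Since $\Re(\Lambda_1+\Lambda_2)=-(\alpha+s)$, both modes at $y$ are stable exactly when $\alpha+s>0$ and $H>0$. If $H<0$, one of them is unstable.

\subsection{Existence and loss of a stable weight}

\begin{lem}\label{L:SMALL}
If $k\le1/8$ and $\eta\le1/8$, then $\theta=1/2$ is a stable weight.
\end{lem}

\begin{proof}
Here $S'=0$, $\kappa\le1/4$, $0<d\le2\kappa$, $\alpha\ge-\kappa/2$ and $G\ge\kappa$. Hence $\alpha+s\ge r+1/8$ and
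\[
H=s\big((\alpha+s)^2(\alpha+G)+r\alpha d^2\big)\ge\frac{s\kappa}{2}\Big(\big(r+\tfrac18\big)^2-\frac r4\Big)>0 .\qedhere
\]
\end{proof}

The next lemma is the main step of the proof.

\begin{lem}\label{L:LOSS}
Let $\eta$ be small, and suppose that some $k\le1$ has no stable weight. Then there is a least such value $k_*$, and $k_*>1/8$. For $k=k_*$ there is a line $\Re y=\theta\in(0,1)$ on which all modes are stable, except for two neutral modes $(\Lambda_*,y_*)$ and $(\overline{\Lambda_*},\overline{y_*})$. Moreover, $y_*$ is a multiple root of $F(\Lambda_*,\cdot)$, and $|\Lambda_*|$ is bounded independently of $\eta$.
\end{lem}

\begin{proof}
We work on the compact set $(k,\theta)\in[1/8,1]\times[0,1]$. By \eqref{EQ:H}, $H$ has degree at most four in $r$, and its $r^4$ coefficient is $\e(1+\e)^2\ge0$. Its $r^3$ coefficient is $k(k+1-\theta)+\mathcal O(\eta)$, which is bounded below by a positive constant. Therefore
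\begin{equation}\label{EQ:THIRD}
H'''(r)>0\qquad\text{for all } r\ge0,
\end{equation}
and all modes with $r\ge R$ are stable, for some absolute constant $R$. It follows that being a stable weight is an open condition on $(k,\theta)$. So $k_*$ exists, and $k_*>1/8$ by Lemma \ref{L:SMALL}.

Let $\theta$ be a limit point of stable weights as $k\uparrow k_*$, and set $k=k_*$. The line $\Re y=\theta$ carries no unstable mode, so $H\ge0$ and $\alpha+s\ge0$ for $r\ge0$. We have $\theta\ne1$ because $(\kappa,1)$ is a mode. We also have $\theta\ne0$. Indeed, for $\theta=\eta=0$ one finds $H=Gr\big(r^2+(k+1)(r-k)\big)$, so $H(k/2)<0$, and this persists for small $\eta$.

Since $\theta$ is not a stable weight, the line carries a neutral mode. Every neutral mode gives a zero $r$ of $H$, and we claim that this zero is multiple.
\begin{itemize}
\item If $r>0$, this follows from $H\ge0$. In this case $\alpha+s>0$, since $\alpha+s$ increases with $r$. So only one of $\Lambda_1,\Lambda_2$ is neutral.
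\item If $r=0$, then $B_1$ is real and $B_0>0$, so $\Lambda_{1,2}=\pm i\sqrt{B_0}$. Both $\Re\Lambda_j$ are then smooth nonpositive functions of $\tau$ that vanish at $\tau=0$. Hence $H=\mathcal O(\tau^4)=\mathcal O(r^2)$.
\end{itemize}
By Rolle's theorem and \eqref{EQ:THIRD}, $H$ cannot have two multiple zeros in $[0,\infty)$. So there is exactly one conjugate pair of neutral modes, and $\Lambda_*$ is a simple root of $F(\cdot,y_*)$. It is bounded because $r\le R$.

Let $\Lambda(y)$ be the analytic branch through $(\Lambda_*,y_*)$. Its real part has a maximum along the line at $y_*$, so $\Lambda'(y_*)$ is real. Suppose that $\Lambda'(y_*)\ne0$. Then a small shift of $\theta$ in the appropriate direction strictly decreases $\Re\Lambda$ near both neutral modes. The other modes remain stable, by compactness for $r\le R$ and by the choice of $R$ for $r\ge R$. This produces a stable weight at $k_*$, which is a contradiction. Hence $\Lambda'(y_*)=0$, that is, $F_y(\Lambda_*,y_*)=0$.
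\end{proof}

\section{The branch points}\label{S:BRANCH}

\subsection{Set-up}
To include the limit $k\to\infty$, put $h:=1/\kappa$ and $L:=h\Lambda$. Then $h^2F$ becomes
\[
\Phi:=\big(L-y-h\eta(y-1)-h\e(y-1)^2\big)(L-hS)-(1+h-h\eta)S,
\]
which is a polynomial in all its arguments. At $h=0$ it is $L^2-Ly-y(y-1)$, with discriminant $5L^2-2L+1$ in $y$. At $\eta=\e=0$ it is $h$ times the cubic
\begin{equation}\label{EQ:CUBIC}
y^3-e_1y^2+e_2y-e_3,
\end{equation}
where $e_1=L+k+2$, $e_2=k+1+(1-k)L$ and $e_3=-kL^2$. The discriminant $e_1^2e_2^2-4e_2^3-4e_1^3e_3-27e_3^2+18e_1e_2e_3$ of this cubic is
\begin{align*}
\Delta(L,k)={}&4kL^5+(2k+1)^2L^4+2(k+1)(18k^2-k+1)L^3\\
&+(k+1)(5k^3-13k^2+9k+1)L^2\\
&-2k(k+1)(k^2-4k-3)L+k^2(k+1)^2 .
\end{align*}

\subsection{Zero diffusivity of the chemoattractant}\label{SS:ZERO}

\begin{lem}\label{L:ALG}
The polynomial $f(1+k)$ has exactly one positive root $k_c$, and $k_c<1$. The zeros of $\Delta$ with $k>0$ and $L$ purely imaginary are $(\pm i\omega_c,k_c)$, for some $\omega_c>0$. At these zeros $\Re(\overline{\Delta_L}\,\Delta_k)\ne0$.
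\end{lem}

\begin{proof}
We have
\begin{align*}
f(1+k)={}&310k^{10}-134k^9+1956k^8+8571k^7+5053k^6-3531k^5\\
&-2313k^4+165k^3+37k^2-27k-3 .
\end{align*}
The derivative of $k^{-5}f(1+k)$, multiplied by $k^6$, is
\begin{align*}
&(1550k^{10}-536k^9+5868k^8)+17142k^7+5053k^6\\
&\qquad+(2313k^4-330k^3-111k^2+108k)+15 .
\end{align*}
The first bracket is positive. So is the second, because $330k^3+111k^2$ is less than $108k$ for $k\le1/3$ and less than $2313k^4$ for $k\ge1/3$. As $f(1)<0<f(2)$, there is exactly one positive root $k_c$. It is simple and less than one.

Note that $\Delta(0,k)\ne0$. For real $\omega\neq0$ put $Z:=-\omega^2/(k+1)$. Then $\Delta(i\omega,k)=(k+1)^2E_0+2i\omega(k+1)E_1$, where
\begin{align*}
E_0&=(2k+1)^2Z^2+(5k^3-13k^2+9k+1)Z+k^2,\\
E_1&=2k(k+1)Z^2+(k+1)(18k^2-k+1)Z-k(k^2-4k-3).
\end{align*}
The $2\times2$ minors of the coefficient matrix of these two quadratics are
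\begin{align*}
M_1&=(k+1)(62k^4+94k^3+k+1)>0,\\
M_2&=k(3+16k+25k^2+10k^3-4k^4),\\
M_3&=-k(5k^5-15k^4+63k^3+4k^2-30k-3),
\end{align*}
and multiplying out gives the resultant $M_2^2-M_1M_3=kf(1+k)$. Now
\begin{gather*}
(2k+1)^2E_1-2k(k+1)E_0=M_1Z+M_2,\\
E_0\big|_{Z=-M_2/M_1}=(2k+1)^2M_1^{-2}\,kf(1+k).
\end{gather*}
So $(E_0,E_1)$ is the image of $(M_1Z+M_2,\,f(1+k))$ under an invertible matrix depending smoothly on $(Z,k)$. The latter pair vanishes only at $k=k_c$, $Z=-M_2/M_1$, and its Jacobian there is $M_1f'(1+k_c)\ne0$. This value of $Z$ is negative because $k_c<1$, and it determines $\omega_c$. Hence the Jacobian of $(\omega,k)\mapsto\Delta(i\omega,k)$ is also nonzero at $(\pm\omega_c,k_c)$. This Jacobian equals $-\Re(\overline{\Delta_L}\Delta_k)$.
\end{proof}

We now follow one zero of $\Delta$. As $k\to\infty$, $k^{-4}\Delta\to5L^2-2L+1$. The roots of a polynomial of fixed degree that depends continuously on a real parameter can be labelled continuously \cite[\S II.5.2]{K}. So $\Delta$ has a continuous zero $L_0(k)$, $k\ge1/8$, with $L_0(k)\to(1+2i)/5$ as $k\to\infty$.

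At $L=L_0(k)$ the cubic \eqref{EQ:CUBIC} is $(y-y_0)^2(y-y_1)$, and
\[
(y_1-y_0)^2=e_1^2-3e_2=L^2+(5k+1)L+k^2+k+1 .
\]
If $\Re L\ge0$, the right-hand side is real only for real $L$, and then it is positive. Hence $\Re(y_1-y_0)$ cannot vanish while $\Re L_0\ge0$. For large $k$ it is positive, since two roots stay bounded and the sum of all three is $e_1\sim k$. So, as $k$ decreases, $kL_0(k)$ remains a branch point in $\sabs^-$ for as long as $\Re L_0\ge0$.

By Lemmas \ref{L:LINE} and \ref{L:SMALL}, $L_0$ must therefore reach the imaginary axis before $k$ reaches $1/8$. By Lemma \ref{L:ALG} it can only do so at $k_c$. After conjugating $L_0$ if necessary, we have
\begin{equation}\label{EQ:TRACK}
\begin{gathered}
L_0(k_c)=i\omega_c,\qquad \Re L_0(k)>0\quad(k>k_c),\\
\Re(y_1-y_0)>0\quad(k\ge k_c).
\end{gathered}
\end{equation}

\subsection{Small diffusion}\label{SS:SMALL}
We first show that these branch points persist, including at $k=\infty$. Fix $h_0\in[0,1/k_c]$, and let $(L_0,y_0)$ be the double root just found for $h=h_0$ and $\eta=0$. Then $\Phi_{yy}/2$ equals $h_0(y_0-y_1)$ if $h_0>0$, and $-1$ if $h_0=0$. In both cases $\Re\Phi_{yy}<0$.

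We can thus solve $\Phi_y=0$ locally for $y$ and substitute the result into $\Phi$. This gives an analytic function of $L$ and the parameters. At the unperturbed parameters it has an isolated zero at $L_0$, since the discriminant is not identically zero. By Hurwitz's theorem, for all $(h,\eta,\e)$ near $(h_0,0,0)$ there is a double root $(\tilde L,\tilde y)$ near $(L_0,y_0)$. For $h>0$ and $\zeta:=y-\tilde y$ we have
\[
\Phi(\tilde L,y)=\zeta^2(C_2+C_3\zeta+C_4\zeta^2),\qquad C_3=h(1+\mathcal O(\eta)),\qquad C_4=\e h^2,
\]
with $C_2$ close to the unperturbed value of $\Phi_{yy}/2$. So $\Re C_3>0$ and $\Re(C_3/C_2)<0$. If $\e=0$, the remaining root $\zeta=-C_2/C_3$ has positive real part. If $\e>0$, the two remaining roots satisfy
\[
\Re(\zeta_1+\zeta_2)=-\Re(C_3/C_4)<0,\qquad \Re(\zeta_1^{-1}+\zeta_2^{-1})=-\Re(C_3/C_2)>0,
\]
so their real parts have opposite signs. In either case $\kappa\tilde L$ is a branch point in $\sabs^-$.

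Next we locate the crossing. Let $\Delta_\eta(L,k)$ be the discriminant of $\kappa\Phi$, regarded as a quartic in $y$. It is analytic in $(L,k,\eta,\e)$. At $\eta=\e=0$ the two leading coefficients of $\kappa\Phi$ are $0$ and $1$, so $\Delta_\eta$ reduces to $\Delta$.

By Lemma \ref{L:ALG} and the implicit function theorem, there is $\delta>0$ with the following property. For $|k-k_c|\le\delta$ and small $\eta$, $\Delta_\eta$ has exactly one zero $L_\eta(k)$ in a fixed disc about $i\omega_c$, and this zero is analytic in $(k,\eta,\e)$. If $\delta$ is small, it is the zero $\tilde L$ obtained above from $h_0=1/k_c$, so $\kappa L_\eta(k)$ is a branch point. At $k=k_c$ and $\eta=0$,
\[
\partial_k\Re L_\eta=-\Re(\Delta_k/\Delta_L)\ne0,
\]
and this derivative is positive by \eqref{EQ:TRACK}. After decreasing $\delta$ and $\eta$, it is positive for $|k-k_c|\le\delta$. Hence $\Re L_\eta$ has exactly one zero in this interval,
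\[
k_c(\eta)=k_c+\mathcal O(\eta),
\]
where the dependence on $\e\in[0,\eta]$ is suppressed.

\subsection{Proof of Theorem \ref{TH:MAIN} for $0\le m<1$}
Lemma \ref{L:ALG} gives the statement about $f$, with $\bc=1+k_c$. Put $\bc^m(\e):=(1-m)(1+k_c(\eta))$, which is $(1-m)\bc+\mathcal O(\e)$. By \eqref{EQ:PLUS} we only need to consider $\sabs^-$.

\emph{Part} (iii). For $k_c(\eta)<k\le k_c+\delta$ the branch point $\kappa L_\eta(k)$ has positive real part. If $k\ge k_c+\delta$, then $h$ lies in the compact interval $[0,1/(k_c+\delta)]$, on which $\Re L_0>0$. Finitely many of the neighbourhoods from \S\ref{SS:SMALL} cover this interval. So a single bound on $\eta$ gives a branch point with positive real part for all these $k$.

\emph{Part} (i). At $k=k_c(\eta)<1$ there is absolute spectrum on the imaginary axis, and hence no stable weight. So Lemma \ref{L:LOSS} applies, and $(\Lambda_*/\kappa,k_*)$ is a bounded zero of $\Delta_\eta$ with purely imaginary first entry and $k_*\ge1/8$. By Lemma \ref{L:ALG}, its only possible limit points as $\eta\to0$ are $(\pm i\omega_c,k_c)$. For small $\eta$, the uniqueness in \S\ref{SS:SMALL} therefore gives
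\[
k_*=k_c(\eta),\qquad \Lambda_*=\pm\kappa L_\eta(k_*).
\]
Thus every $k<k_c(\eta)$ has a stable weight, and Lemma \ref{L:LINE} proves (i).

\emph{Part} (ii). At $k=k_*$, Lemmas \ref{L:LINE} and \ref{L:LOSS} show that $\sabs^-$ has no points with $\Re\Lambda\ge0$ other than the nonzero points $\pm\Lambda_*$. These are the branch point $\kappa L_\eta(k_*)$ and its conjugate. Since $\lambda=b^2\kappa L$, $\Re L_\eta=0$ and $\partial_k\Re L_\eta>0$, they cross from left to right with nonzero speed.

None of the smallness conditions on $\eta$ involves $c$, $m$ or $k$. This completes the proof. \qed

\begin{remark}
The proof also produces the weight. For $1-m<\beta<\bc^m(\e)$, let $\theta$ be a stable weight, and take $e^{\nu_\pm z}$ on $\pm z>0$ with $\nu_+=c/2$ and $\nu_-=-(ma+b\theta)$. Then all weighted dispersion relations lie in the open left half plane.
\end{remark}

\begin{remark}
For $\e=0$ the crossing occurs at $\lambda=\pm ic^2\omega_c/k_c$, where $\omega_c^2=(k_c+1)M_2/M_1$. Numerically, $\bc=1.6195\ldots$ and $\omega_c/k_c\approx1.0883$, in agreement with \cite{DHM}. These values play no role in the proof.
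\end{remark}

\section{Outlook}
The proof rests on two continuations in the chemotactic parameter. A stable weight is continued from weak chemotaxis and an unstable branch point from strong chemotaxis. Each can only end at a purely imaginary double root, and there is only one parameter value at which such a root occurs. The first continuation relies mainly on the sign condition \eqref{EQ:THIRD}, so it may be useful for other systems with two components.

Our constant $\eta_0$ comes from compactness and is not explicit. Since \eqref{EQ:F} and \eqref{EQ:H} hold for every $\e\ge0$, they offer a starting point for deciding whether there is still a single threshold when the two diffusivities are comparable. We have not considered the point spectrum, for which see \cite{DHM2}, or nonlinear stability.

\end{document}
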